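\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tH}{\widetilde H}
\newcommand{\bH}{\mathbf H}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\centerline{\Large Colored knot amplitudes: where positivity holds and where it fails}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\medskip

{\footnotesize
The extended refined Chern-Simons amplitude of the $(n,1)$ torus knot, colored by a row or a column, is a polynomial of Hall-Littlewood type, and so is positive in the modified Schur basis. The same positivity was observed by Shakirov for other small colors. It is equivalent to the conjecture of Blasiak, Haiman, Morse, Pun and Seelinger on $1,n$-Macdonald polynomials. We prove it, for all $n$, for every color that does not contain the diagram $[3,2,1]$. We show that it fails for $[3,2,1]$ itself whenever $n\geq3$, and for an infinite family of colors when $n=2$. Thus positivity holds for all colors only when $n=1$, where it is Haiman's theorem.
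}

\section{Introduction}

Refined Chern-Simons (CS) theory \cite{AS} assigns to the $(n,m)$ torus knot, colored by a Young diagram $R$, a knot operator $\mathcal W_{R,n,m}$. Acting on the vacuum, this operator produces a symmetric function $P_R^{(n,m)}$, the \emph{extended amplitude}, of which the knot invariant is a specialization. The amplitudes of the whole series $(n,nk+1)$ are obtained from $P_R^{(n,1)}$ by framing.

Following observations in \cite{MMSS}, Shakirov \cite{Sh} identified $P_R^{(n,1)}$ for a single column or a single row: it is a rectangular Hall-Littlewood or $q$-Whittaker polynomial. Its coefficients in the basis of modified Schur functions are therefore Kostka-Foulkes polynomials. In particular they are \emph{positive}, by which we mean that every monomial in the parameters occurs with a nonnegative integer coefficient. The tables in Appendix B of \cite{Sh}, which reach colors with five boxes, show the same positivity for other shapes.

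For $n=1$ the amplitude is a Macdonald polynomial, and positivity for all $R$ is Haiman's theorem \cite{Ha}. For general $n$, Gorsky and Negu\c t \cite{GN} identified the knot operators with elements of the elliptic Hall algebra. In that language Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS} found a raising operator formula, valid for every $R$, for what they call the $1,n$-Macdonald polynomials. These are the amplitudes $P_R^{(n,1)}$ up to a change of conventions. Their formula has signs, and they conjectured that the result is positive for all $R$ and $n$.

In this paper we extend positivity from rows and columns to all hooks, all two-row diagrams and all two-column diagrams:
\begin{align}
\boxed{\ R\not\supset[3,2,1]\ \Longrightarrow\ P_R^{(n,1)}\mbox{ is positive for every }n.\ }
\label{main1}
\end{align}
This covers every entry in the tables of \cite{Sh}. The conjecture is false for the first diagram left out. In the conventions of section 2,
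\begin{align}
\boxed{\ \mbox{the coefficient of }s_{[8,4,3,3]}\mbox{ in }P^{(3,1)}_{[3,2,1]}\mbox{ is }-q^6t^6+\mbox{terms of higher total degree.}\ }
\label{main2}
\end{align}
Hence the diagrams in (\ref{main1}) form the largest family, closed under removal of boxes, on which the conjecture holds. The trefoil series $n=2$ needs a different construction, and there we prove
\begin{align}
\boxed{\ P_R^{(2,1)}\mbox{ is not positive for }R=[k+1,k,k-1,k-3,k-4,\ldots,1]\mbox{ and all large }k.\ }
\label{main3}
\end{align}
So the conjecture fails for every $n\geq2$.

\textbf{Section 2} fixes notation and states the known results on knot operators that we use. In \textbf{section 3} we compute a family of Schur coefficients for an arbitrary color. \textbf{Section 4} states the main theorems and proves (\ref{main2}) and (\ref{main3}). \textbf{Section 5} describes what remains open. The proof of (\ref{main1}) uses the variety of commuting matrices and occupies \textbf{Appendix A}.

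\section{Knot operators and extended amplitudes}

Our $t$ is the parameter called $\tau$ in \cite{Sh}, the inverse of the CS parameter. Our power sums are those of \cite{Sh} multiplied by $1-t^{-k}$. With these choices the modified Schur functions of \cite{Sh} become, up to a common factor, the ordinary Schur functions $s_Y$.

\paragraph{Definition 2.1.} Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q,t)$. We use plethystic notation, with $\Exp[X]=\sum_m h_m[X]$ and $M=(1-q)(1-t)$. A bar denotes the substitution $q\mapsto1/q$, $t\mapsto1/t$. The box in column $a+1$ and row $b+1$ has weight $q^at^b$. For a diagram $A$, let $B_A$ be the sum and $T_A$ the product of the weights $x$ of its boxes, and put
\begin{align}
I_A=1-MB_A=\sum_{x\ \mathrm{addable}}x\ -\ qt\sum_{x\ \mathrm{removable}}x .
\label{IA}
\end{align}
The modified Macdonald polynomials $\tH_A$ satisfy the following standard identities \cite{Mac,GHT}, in which $a$ and $\ell$ are the arm and leg of a box:
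\begin{gather}
\Exp[-XY/M]=\sum_A\frac{\tH_A[X]\tH_A[Y]}{w_A},\qquad
w_A=(-1)^{|A|}\prod_{\square\in A}(q^a-t^{\ell+1})(t^\ell-q^{a+1}),
\label{Cauchy}\\
\tH_A[u]=u^{|A|},\qquad \tH_A[u-1]=\prod_{x\in A}(u-x),\qquad
\overline{\tH_A[-X]}=\frac{\tH_A[X]}{\tH_A[-1]},
\label{evals}\\
\frac{\tH_R[-I_A]}{\tH_R[-1]}=\frac{\tH_A[-I_R]}{\tH_A[-1]}.
\label{duality}
\end{gather}
The last one is Macdonald-Koornwinder duality, that is, the symmetry of the $S$-matrix.

\paragraph{Definition 2.2.} The knot operator of the meridian, $\cM_R:\Lambda\to\Lambda$, multiplies $\tH_A$ by the quantity (\ref{duality}). In particular $\cM_R1=1$.

\paragraph{Definition 2.3.} For variables $z_1,\ldots,z_r$ write $Z=\sum z_i$ and $Z^*=\sum z_i^{-1}$. Let $\chi_\nu$ be the irreducible characters of $GL_r$, let $\langle\,\cdot\,\rangle$ be the coefficient of the trivial character, and let $\boldsymbol\sigma$ be Weyl symmetrization, so that $\boldsymbol\sigma(z^\nu)=\chi_\nu$ for dominant $\nu$. For $m\in\mathbb Z$, let $D_mf$ be the constant term in $z$ of $z^m\Exp[-X/z]\,f[X+Mz]$. Composing these operators gives
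\begin{align}
D_{m_1}\cdots D_{m_r}f=\big\langle\, \mathbf S_m\,\Exp[-XZ^*]\,f[X+MZ]\,\big\rangle,\qquad
\mathbf S_m=\boldsymbol\sigma\Big(z^m\prod_{i<j}\frac{1-qtz_i/z_j}{(1-qz_i/z_j)(1-tz_i/z_j)}\Big).
\label{symbol}
\end{align}
The denominators are expanded as geometric series, so $\mathbf S_m$ is an infinite sum of characters. Its product with $\prod_{i\neq j}(1-qz_i/z_j)(1-tz_i/z_j)$ is a Laurent polynomial, which we call its \emph{numerator}.

\paragraph{Theorem 2.1. Shuffle algebra \cite{FHHSY,SV,Ne}.} Let $|R|=r$.

(a) $\cM_R$ is a finite linear combination of products $D_{m_1}\cdots D_{m_r}$ with $\sum m_i=0$. Denoting by $\bH_R=\sum_\nu K_{\nu,R}\,\chi_\nu$ the same combination of the $\mathbf S_m$, we have
\begin{align}
\cM_Rf=\big\langle\,\bH_R\,\Exp[-XZ^*]\,f[X+MZ]\,\big\rangle .
\label{MR}
\end{align}

(b) The numerators of the $\bH_R$ with $|R|=r$ form a basis of the space of symmetric Laurent polynomials in $z_1,\ldots,z_r$ with the following three properties. They are homogeneous of degree $0$. Their total degree in any $j$ of the variables is at most $j(r-j)$. They vanish when $(z_1,z_2,z_3)$ is $(z,qz,qtz)$ or $(z,tz,qtz)$.

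\medskip
The series $\bH_R$ is the \emph{Macdonald series} of \cite{BHMPS}. By the formula given there, each $K_{\nu,R}$ is a Laurent polynomial with integer coefficients.

\paragraph{Definition 2.4.} With the coefficient of $s_{[nr]}$ normalized to $1$, the extended amplitude is
\begin{align}
P_R^{(n,1)}=T_R^{\,n}\sum_{|Y|=nr,\ l(Y)\leq r}\overline{K_{Y-(n^r),R}}\ s_Y .
\label{amplitude}
\end{align}
This agrees with the CS definition. By \cite{GN}, the knot operator is the Macdonald polynomial placed on the corresponding ray of the elliptic Hall algebra. By \cite{BHMPS}, its value on the vacuum, the $1,n$-Macdonald polynomial, is a monomial times $\sum_YK_{Y-(n^r),R}\,\omega s_Y$. The conventions of \cite{Sh} and \cite{BHMPS} differ by the involution $f\mapsto\omega\overline f$.

Thus $P_R^{(n,1)}$, or equivalently the $1,n$-Macdonald polynomial, is positive exactly when $K_{\nu,R}$ is positive for all $\nu$ with $\nu_r\geq-n$.

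\section{Hook coefficients and main formula}

\paragraph{Definition 3.1.} Let $\Delta_i$ be the operator that multiplies $\tH_A$ by $e_i[B_A-1]$. For a partition $\beta$ of $l$, and $0\leq i<l$ with $i+1+l(\beta)\leq r$, the \emph{hook coefficient} $K_{i,\beta}(R)$ is $K_{\nu,R}$ for
\begin{align*}
\nu=(l-i,\ 1^i,\ 0,\ldots,0,\ \ldots,-\beta_2,-\beta_1).
\end{align*}
It occurs in $P_R^{(n,1)}$ for every $n\geq\beta_1$.

\paragraph{Theorem 3.1. Main formula.} For every $R$ and every $g\in\Lambda$,
\begin{align}
\big\langle\,\bH_R\,\Exp[wZ^*]\,g[Z]\,\big\rangle=g[wB_R].
\label{point}
\end{align}
Moreover, $\overline{K_{i,\beta}(R)}$ is the coefficient of $(-u)^is_\beta[X]$ in
\begin{align}
\Exp\Big[(1-u)\Big(\frac{qt}M-1\Big)X\Big]\ \sum_{j\geq0}(-u)^j\,\Delta_j\Exp[XC_R],\qquad C_R=\overline{B_R}-\frac{qt}M .
\label{hook}
\end{align}

\paragraph{Proof.} Put $\mathcal G(X,Y)=\langle\bH_R\Exp[XZ+YZ^*]\rangle$. Apply $\cM_R$ to $\Exp[UX/M]$ in the alphabet $U$, and then set $U=u-1$. Computing the result first by (\ref{MR}) and then by (\ref{Cauchy})--(\ref{duality}), we get
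\begin{align}
\Exp[(u-1)X/M]\ \mathcal G(X,1-u)=\sum_A\ \prod_{x\in A}(1-u/x)\ \frac{\tH_A[-I_R]\,\tH_A[-X]}{w_A}.
\label{twoways}
\end{align}
At $u=0$ the right side is $\Exp[-XI_R/M]$. Hence $\mathcal G(X,1)=\Exp[XB_R]$, which gives (\ref{point}) by homogeneity.

Now apply the bar to (\ref{twoways}). By (\ref{evals}), the term $A$ becomes a multiple of $\tH_A[X]$, and at $u=0$ these terms add up to $\Exp[XC_R]$. Since $\prod_{x\in A}(1-ux)=(1-u)\sum_j(-u)^je_j[B_A-1]$, it follows that the bar of $\Exp[-(1-u)X]\,\mathcal G(X,1-u)$ is $(1-u)$ times (\ref{hook}).

Finally we use Koike's formula \cite{Ko}. If $l(\gamma)+l(\beta)\leq r$, then
\begin{align*}
\chi_{(\gamma,0,\ldots,0,\ldots,-\beta_2,-\beta_1)}=\sum_\zeta(-1)^{|\zeta|}s_{\gamma/\zeta}[Z]\,s_{\beta/\zeta'}[Z^*].
\end{align*}
So the coefficient of this character in $\bH_R$ is the coefficient of $s_\gamma[Y]s_\beta[X]$ in $\Exp[-XY]\,\mathcal G(X,Y)$, a series in which only $|\gamma|=|\beta|$ occurs. For $|\gamma|=l>0$, the value $s_\gamma[1-u]$ is $(1-u)(-u)^i$ if $\gamma=[l-i,1^i]$, and $0$ if $\gamma$ is not a hook. This proves (\ref{hook}). \hfill$\square$

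\paragraph{Example: the trefoil series colored by $[2,1]$.} For $i=0$ the theorem gives $K_{0,\beta}(R)=s_\beta[B_R-1]$. In degree two, $\Delta_1s_2=-qt\,s_{11}$ and $\Delta_1s_{11}=s_2+(q+t)s_{11}$, and the theorem gives $K_{1,[2]}(R)=e_2[B_R-1]$. For $R=[2,1]$ we have $B_R-1=q+t$ and $T_R=qt$. Together with $K_{0,R}=1$ for the zero weight, this yields
\begin{align*}
P^{(2,1)}_{[2,1]}=s_6+(q+t)s_{51}+(q^2+qt+t^2)s_{42}+qt\,s_{33}+qt\,s_{411}+qt(q+t)s_{321}+q^2t^2s_{222},
\end{align*}
in agreement with the table in \cite{Sh}.

\medskip
For $n=2$ the partition $\beta$ has at most two columns. The next theorem evaluates $\Delta_i$ in that case, up to a remainder that will be harmless when the first column is long. Put $\omega_L=\tH_L[-1]/w_L$.

\paragraph{Theorem 3.2. Two columns.} Fix $i,b\geq0$. There is a finite list of pairs $(A,g)$, with $A\neq\varnothing$ and $g\in\Lambda$ homogeneous, such that for every $l\geq2b$ and every alphabet $C$ the coefficient of $s_{[2^b,1^{l-2b}]}[X]$ in $\Delta_ih_l[XC]$ is
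\begin{align}
\sum_{L,\,m}e_{i-|L|}\Big[\frac1M-1\Big]\ \omega_LT_L\ h_{b-|L|-m}[B_L-1]\ e_m[CI_L]\ e_{l-m}[C]
\ +\ \sum_{(A,g)}g[C]\,e_{l-\deg g}[CI_A].
\label{twocol}
\end{align}
The first sum is over diagrams $L$ and integers $m\geq0$ with $|L|\leq i$ and $|L|+m\leq b$.

\paragraph{Proof.} Consider the functionals $\phi_{A,g}(f)=(g^\perp f)[-I_A]$ on $\Lambda$. Call a functional \emph{negligible} if it is a finite linear combination of those with $A\neq\varnothing$.

By the definition of $D_m$, the value $\phi_{A,g}(D_mf)$ is the constant term, in the expansion at $z=\infty$, of the rational function
\begin{align*}
z^m\,\Exp[I_A/z]\ \big(g[X-1/z]^\perp f\big)[-I_A+Mz].
\end{align*}
By (\ref{IA}), its poles other than $0$ and $\infty$ are simple and lie at the weights $x$ of the addable boxes. Since $I_A-Mx=I_{A\cup x}$, the residues there are negligible. The constant term of the expansion at $z=0$ is a finite combination of functionals $\phi_{A,g'}$. We draw two conclusions. First, a negligible functional composed with $D_m$ is negligible. Second, for $A=\varnothing$ we may replace the series $\Exp[1/z]$ by the series $-z/(1-z)$, at the cost of a negligible functional.

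The coefficients of $f[-1-w]$ in $w$ have the form $\phi_{\varnothing,g}(f)$. Make the replacement in the factors of $D_{m_1}\cdots D_{m_j}$ one at a time, starting from the left, and then use Theorem 2.1(a) with $j=|L|$. Modulo negligible functionals in each order in $w$, this gives
\begin{align}
(\cM_Lf)[-1-w]&\equiv\Big\langle\bH_L\prod_{c=1}^j\frac{-z_c}{1-z_c}\ \Exp[wZ^*]\,f[-1-w+MZ]\Big\rangle\notag\\
&=(-w)^{|L|}\,T_L\,\Exp[wB_L]\,f[-1-wI_L],
\label{residue}
\end{align}
where the last step is (\ref{point}).

Next, expanding $\Exp[uI_A/M]$ by (\ref{Cauchy}) and comparing eigenvalues on $\tH_A$, we find
\begin{align*}
\sum_i(-u)^i\Delta_i=\Exp\Big[-u\Big(\frac1M-1\Big)\Big]\sum_Lu^{|L|}\omega_L\,\cM_L .
\end{align*}
For $F$ of degree $l$, the coefficient of $s_{[2^b,1^{l-2b}]}$ in $F$ is the coefficient of $w^b$ in $(-1)^l(1-w)F[-1-w]$. Take $F=\Delta_if$ with $f=h_l[XC]$. Then
\begin{align*}
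(-1)^lf[-1-wI_L]=\sum_mw^me_m[CI_L]\,e_{l-m}[C],\qquad
(-1)^l\phi_{A,g}(f)=(-1)^{\deg g}g[C]\,e_{l-\deg g}[CI_A],
\end{align*}
and (\ref{residue}) gives (\ref{twocol}). \hfill$\square$

\section{$(n,1)$ knots and positivity}

\paragraph{Theorem 4.1.} If $R$ does not contain $[3,2,1]$, then $P_R^{(n,1)}$ is positive for every $n\geq1$.

\medskip
The proof is in \textbf{Appendix A}. For the two negative results we compute the lowest-degree part of a hook coefficient. Given positive integer degrees for $q$ and $t$, let $v(f)$ be the order at $s=0$ of $f(s^{\deg q}q,s^{\deg t}t)$. This is a valuation on $\mathbb Q(q,t)$.

\paragraph{Theorem 4.2.} Suppose that, for some choice of positive degrees of $q$ and $t$, at least three boxes of $R$ have weights of maximal degree. Let $S$ be the sum of the weights of maximal degree. Then the lowest-degree part of $\overline{K_{1,[3,3]}(R)}$ is
\begin{align*}
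-s_{[2,2,2]}\big[\,\overline S\,\big].
\end{align*}
Hence $P_R^{(n,1)}$ is not positive for any $n\geq3$. This applies to every staircase $[k,k-1,\ldots,1]$ with $k\geq3$.

\paragraph{Proof.} The three boxes lie in different rows and columns, so $r\geq6$ and the hook coefficient is defined. Let $d>0$ be the maximal degree. The lowest part of $C_R$ is $\overline S$, of degree $-d$.

Since $D_0=\cM_{[1]}$ has eigenvalues $I_A$, we have $\Delta_1=(1-D_0)/M-1$. This operator is regular at $q=t=0$, where it equals $-D_0$. The first factor of (\ref{hook}) is also regular there. Hence our coefficient has $v\geq-6d$, and its part of degree $-6d$ is the coefficient of $s_{[3,3]}[X]$ in
\begin{align*}
-\sum_{|Y|=6}s_Y\big[\,\overline S\,\big]\ D_0\big|_{q=t=0}\,s_Y[X].
\end{align*}
At $q=t=0$ the operator $\omega D_0\omega$ is Bernstein's operator $s_A\mapsto s_{(0,A_1,A_2,\ldots)}$ \cite[I.5, Ex.~29]{Mac}. By the straightening rule, $s_{(0,A)}=\pm s_{[2,2,2]}$ only for $A=[3,3]$, and then the sign is $+$. So only $Y=[2,2,2]$ contributes, and it contributes $-s_{[2,2,2]}[\overline S]$. This is nonzero because $S$ has at least three terms. \hfill$\square$

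\medskip
For $R=[3,2,1]$ we have $S=q^2+qt+t^2$, $T_R=q^4t^4$ and $\nu=(5,1,0,0,-3,-3)$. The lowest term is $-q^{-6}t^{-6}$, and multiplying by $T_R^3$ gives (\ref{main2}).

\paragraph{Theorem 4.3.} Let $R$ be the staircase $[k,k-1,\ldots,1]$ with one box added to each of its first three rows, and let $\beta=[2^5,1^{k-4}]$. For all sufficiently large $k$, the part of lowest total degree of $\overline{K_{6,\beta}(R)}$ is
\begin{align*}
-q^{a}t^{b}\,(q^2+qt+t^2)
\end{align*}
for some integers $a,b$. Hence $P_R^{(n,1)}$ is not positive for any $n\geq2$.

\paragraph{Proof.} Take $\deg q=\deg t=1$ and $l=|\beta|=k+6$. Replace $X$ by $q^kX$ in (\ref{hook}), which multiplies our coefficient by $q^{kl}$. The alphabet $C_R$ becomes
\begin{align*}
C=q^kC_R=C_0+C_1+(\mbox{terms of degree}\geq2),
\end{align*}
where $C_0$ is a sum of three monomials of degree $0$ and $C_1$ is a sum of $k$ monomials of degree $1$. Therefore
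\begin{align}
v(e_p[C])\geq\max(0,\ p-3,\ 2p-k-6).
\label{ep}
\end{align}

\emph{The main sum.} Consider the first sum in (\ref{twocol}) with $i=6$ and $b=5$, and put $j=|L|$. From (\ref{Cauchy}) and $v(T_L)=\sum_\square(a+\ell)$ we get $v(\omega_L)\geq0$. For $L\neq\varnothing$ we have $v(B_L-1)\geq1$ and $v(I_L)\geq1$, and also $v(I_{[2,1]})=2$. The factor $h_{5-j-m}[B_L-1]$ forces $m\in\{4,5\}$ if $j=0$, and $m=4$ if $j=1$. Together with (\ref{ep}), this gives the following lower bounds for $v$.
\begin{align*}
\begin{array}{l|c|c|c|c|c}
&e_{6-j}[1/M-1]&T_L&h_{5-j-m}[B_L-1]\,e_m[CI_L]&e_{l-m}[C]&\mbox{total}\\ \hline
j=0&11&0&m-3&k+3-m&k+11\\
j=1&8&0&4&k-1&k+11\\
j=2,\ m=3&6&1&3&k&k+10\\
j=2,\ m\leq2&6&1&3&k+2&k+12\\
L=[3],[1^3]&4&3&2&k+2&k+11\\
L=[2,1]&4&2&2+m&k+6-2m&k+12\\
j=4&2&4&1&k+4&k+11\\
j=5&1&6&0&k+6&k+13
\end{array}
\end{align*}
Only $L=[2]$ and $L=[1,1]$ with $m=3$ can contribute in degree $k+10$. For $L=[2]$, the lowest part of $\omega_LT_L$ is $q^2/(q-t)$, and $I_L=t+q^2-q^2t$, so the lowest part of $e_3[CI_L]$ is $t^3e_3[C_0]$. For $L=[1,1]$ the corresponding parts are $t^2/(t-q)$ and $q^3e_3[C_0]$. The negative sign comes from
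\begin{align*}
\frac{q^2t^3}{q-t}+\frac{t^2q^3}{t-q}=-q^2t^2 .
\end{align*}
The lowest part of $e_4[1/M-1]$ is $q^2t^2(q^2+qt+t^2)$, and that of $e_{k+3}[C]$ is the monomial $e_3[C_0]e_k[C_1]$. So the main sum begins, in degree $k+10$, with
\begin{align}
-q^4t^4\,(q^2+qt+t^2)\ e_3[C_0]^2\,e_k[C_1].
\label{lead}
\end{align}

\emph{The remainder.} For $A\neq\varnothing$, the polynomial $I_A$ has no constant term, and its linear part is $q+t$, $q$, $t$ or $0$. Thus $CI_A$ is a sum of at most six monomials of degree $1$ and of terms of higher degree, whence $v(e_p[CI_A])\geq2p-6$. The list of pairs $(A,g)$ does not depend on $k$ or $l$. So the second sum in (\ref{twocol}) has $v\geq2l-c$, with $c$ independent of $k$ and $l$.

\emph{The first factor of (\ref{hook}).} After the rescaling, its part of degree $s\geq1$ in $X$ has $v\geq sk$. It multiplies coefficients of $\Delta_{i'}h_{l-s}[XC]$ with $i'\leq6$, at Schur functions indexed by subdiagrams of $\beta$. Only finitely many pairs $(i',b')$ occur in Theorem 3.2 for these coefficients. By (\ref{twocol}), (\ref{ep}) and the previous paragraph, they have $v\geq l-s-c'$ for a constant $c'$. All such terms therefore have $v\geq sk+l-s-c'\geq2k+5-c'$.

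For large $k$ both errors have $v>k+10$, so the lowest part is (\ref{lead}). \hfill$\square$

\section{Conclusion and discussion}

We have decided, for each $n$, whether $P_R^{(n,1)}$ is positive for all colors. We have also shown that $[3,2,1]$ is the unique minimal color for which positivity fails for some $n$. Several questions remain.

\paragraph{Other colors.} We do not classify the individual colors containing $[3,2,1]$. In particular, rectangles with both sides at least $3$ are covered by none of our theorems, and our counterexamples do not bear on the positivity conjecture for superpolynomials with rectangular colors \cite{Ch}. For $n=2$ we have not made the bound on $k$ explicit, and we do not know the smallest counterexample.

\paragraph{Commuting matrices.} For every $R$, Theorem A.1 below expresses $\bH_R$ as the Euler characteristic of a complex supported on a variety $\cZ_R$ of commuting nilpotent pairs. For a row or a column, $\cZ_R$ is the nilpotent cone, whose coordinate ring has Kostka-Foulkes polynomials as graded multiplicities. This is the Hall-Littlewood case of \cite{Sh}. For the colors in Theorems 4.2 and 4.3 it follows that $\dim\cZ_R>r^2-r$. It would be interesting to describe the components of excess dimension.

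\section*{Appendix A: Proof of Theorem 4.1}

The method is related to Gordon's proof of Macdonald positivity \cite{Go}, which also starts from Ginzburg's work. The dimension count in Step 1 is in the spirit of \cite{BKR}.

Let $V=\C^r$, with character $Z$, and let $G=GL(V)$ with Lie algebra $\g$. Let $\mathfrak C\subset\g^2$ be the variety of commuting pairs $(\xi,\eta)$. Let $\Hilb$ be the Hilbert scheme of ideals $\fa\subset\C[x,y]$ of colength $r$, which is smooth of dimension $2r$, and let $\fa_R$ be the monomial ideal of $R$. Put $\mathcal A=\C[x_1,y_1,\ldots,x_r,y_r]$. The $x_i$ and the entries of $\xi$ have weight $q$, while the $y_i$ and the entries of $\eta$ have weight $t$. We use four known results.

\begin{itemize}
\item[(H)] \emph{Haiman \cite{Ha}.} The reduced fiber product of $\Hilb$ and $(\C^2)^r$ over $S^r\C^2$ is normal, and flat over $\Hilb$. It defines a vector bundle $\mathcal P$ whose fibers $\mathcal A/J_\fa$ are regular representations of $S_r$. The hyperplane $J_\fa^{\rm sgn}\subset\mathcal A^{\rm sgn}$ determines $\fa$. The ideal $J_{\fa_R}$ is the annihilator, under differentiation, of $\det(x_i^ay_i^b)$, where $q^at^b$ runs over the weights of $R$.

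\item[(G)] \emph{Ginzburg \cite{Gi}.} Let $\mathfrak X$ be the normalization of the reduced fiber product of $\mathfrak C$ and $(\C^2)^r$ over $S^r\C^2$. It is Cohen-Macaulay of dimension $r^2+r$, and $\C[\mathfrak X]^G=\mathcal A$. Let $B$ be a Borel subgroup, with Lie algebra $\mathfrak b$ and nilradical $\mathfrak n$. As an equivariant $\C[\g^2]\otimes\mathcal A$-module, $\C[\mathfrak X]$ is the derived global sections of the Koszul complex on $G\times_B\mathfrak b^2$ of the commutator $\mathfrak b^2\to\mathfrak n$.

\item[(B)] \emph{Baranovsky \cite{Ba}, Brian\c con \cite{Br}.} Commuting pairs of nilpotent $m\times m$ matrices form an irreducible variety of dimension $m^2-1$. Ideals of colength $m$ supported at the origin form an irreducible variety of dimension $m-1$.

\item[(A)] \emph{Acyclicity \cite{PS}.} On a smooth variety, let a complex of vector bundles in homological degrees $0,\ldots,d$ be exact off a closed set of codimension at least $d$. Then it is a resolution of its $H_0$, and every component of the support of $H_0$ has codimension $d$.
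\end{itemize}

\paragraph{Definition A.1.} Consider the triples $(\xi,\eta,\fa)$ in which $(\xi,\eta)\in\mathfrak C$ has $r$ distinct joint eigenvalues and $\fa$ is the ideal of these $r$ points. Let $\cZ\subset\g^2\times\Hilb$ be their closure, and let $\cZ_R\subset\g^2$ be the reduced fiber of $\cZ$ over $\fa_R$.

\paragraph{Lemma A.1.} If $(\xi,\eta)\in\cZ_R$, then $f(\xi,\eta)=0$ for all $f\in\fa_R$, and
\begin{align*}
\rk\xi\leq r-l(R),\qquad\rk\eta\leq r-R_1 .
\end{align*}

\paragraph{Proof.} Let $x_i,y_i$ act on the $i$-th factor of $V^{\otimes r}$ by $\xi,\eta$. On the dense set that defines $\cZ$, the ideal $\fa$ kills $V$ and the ideal $J_\fa$ kills $\Lambda^rV\subset V^{\otimes r}$. Both conditions are closed, because the quotients by $\fa$ and by $J_\fa$ form vector bundles on $\Hilb$. So they hold on $\cZ_R$.

Each monomial of the determinant in (H) involves exactly $r-R_1$ of the $y_i$. Hence $y_1\cdots y_s\in J_{\fa_R}$ for $s=r-R_1+1$. This element kills $\Lambda^rV$ only if $\Lambda^s\eta=0$. The same argument applies to $\xi$. \hfill$\square$

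\paragraph{Theorem A.1.} For every $R$ there is a complex $\cK_R$ of finitely generated free $\C[\g^2]$-modules, bigraded and $G$-equivariant, in degrees $0,\ldots,r^2+r$, which is exact off $\cZ_R$ and has Euler characteristic $T_R\bH_R$. If $\dim\cZ_R\leq r^2-r$, then every $K_{\nu,R}$ is positive.

\paragraph{Proof.} By (G), the minimal free resolution $\mathcal L$ of $\C[\mathfrak X]$ over $\C[\g^2]\otimes\mathcal A$ has length $r^2+r$. We take it bigraded and $G\times S_r$-equivariant. Then $\cK=(\mathcal L\otimes_{\mathcal A}\mathcal P)^{\rm sgn}$ is a complex of vector bundles on $\g^2\times\Hilb$. Let $\cK_R$ be its restriction to $\g^2\times\{\fa_R\}$.

\emph{Step 1: the support.} The complex $\cK$ is exact off $\mathfrak C\times_{S^r\C^2}\Hilb$. Stratify this set by the multiplicities $m_1,\ldots,m_p$ of the joint eigenvalues. By (B), each stratum is irreducible of dimension
\begin{align*}
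2p+\Big(r^2-\sum m_i^2\Big)+\sum(m_i^2-1)+\sum(m_i-1)=r^2+r .
\end{align*}
Its codimension is also $r^2+r$. By (A), $\cK$ resolves a sheaf whose support is a union of closures of strata.

Suppose that some $m_i>1$. At a general point $(\xi,\eta,\fa)$ of the stratum, $V$ is a cyclic $\C[x,y]$-module with annihilator $\fa'\neq\fa$. The space of commuting pairs with a cyclic vector is smooth over both $\mathfrak C$ and $\Hilb$. So, by the normality in (H), the fiber of $\C[\mathfrak X]$ at $(\xi,\eta)$ is $\mathcal A/J_{\fa'}$. The fiber of $H_0(\cK)$ at our point is then $\big(\mathcal A/(J_\fa+J_{\fa'})\big)^{\rm sgn}$. It vanishes, because $J_\fa^{\rm sgn}$ and $J_{\fa'}^{\rm sgn}$ are different hyperplanes. Hence $\cK$ is exact off $\cZ$, and $\cK_R$ is exact off $\cZ_R$.

\emph{Step 2: the numerator.} The Euler characteristic of $\cK_R$ has numerator $N/M^r$, where $N$ is the alternating character of the fiber of $\cK_R$ at the origin. We check the three properties in Theorem 2.1(b).

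The center of $G$ acts trivially, so $N$ has degree $0$. If $(z_1,z_2,z_3)$ is $(z,qz,qtz)$ or $(z,tz,qtz)$, the corresponding element of $G\times(\C^*)^2$ fixes a noncommuting pair of matrix units. Its alternating trace on the fiber of $\cK_R$ at that pair is $N$. The fiber is exact, so $N$ vanishes.

For the degree bound, resolve $G\times_B\mathfrak b^2$ inside $G/B\times\g^2\times(\C^2)^r$ by its Koszul complex. By (G), every $\chi_\nu$ in the fiber of $\mathcal L$ at the origin then occurs in the cohomology of a line bundle on $G/B$ given by a weight of $\Lambda^\bullet(\mathfrak n\oplus\mathfrak n\oplus\mathfrak n^*)$. Such a weight is a sum $\sum c_\alpha\alpha$ over the roots of $\mathfrak n$, with $-1\leq c_\alpha\leq2$. By Bott's theorem, $\nu+\rho$ is a permutation of $\sum(c_\alpha-\frac12)\alpha$, where $\rho$ is the half-sum of the positive roots. Adding the first $j$ coordinates gives
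\begin{align*}
\nu_1+\cdots+\nu_j+\tfrac12j(r-j)\leq\tfrac32j(r-j),
\end{align*}
which is the required bound. The Euler characteristic of $\cK_R$ is therefore $\sum_{|A|=r}a_A\bH_A$ for some $a_A\in\mathbb Q(q,t)$.

\emph{Step 3: the coefficients $a_A$.} By (\ref{point}), the complex $(\cK_R\otimes\C[V]\otimes V^{\otimes s}\otimes\det^p)^G$ has Euler characteristic $\sum_Aa_AB_A^sT_A^p$. We compute it in a second way for $p\gg0$.

The homology of $\cK_R$ has a finite filtration whose quotients $F$ are finitely generated equivariant $\C[\cZ_R]$-modules. The points of $\cZ_R\times V$ that are semistable for $\det$ are those where the vector is cyclic. By Lemma A.1, $V\cong\C[x,y]/\fa_R$ at such a point, so these points form a single free orbit. For $p\gg0$, the space $(F\otimes\C[V]\otimes V^{\otimes s}\otimes\det^p)^G$ equals the space of invariant sections over the semistable locus. This is a single fiber, with character $c_FB_R^sT_R^p$, where $c_F$ does not depend on $s$ or $p$.

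Thus $\sum_Aa_AB_A^sT_A^p=cB_R^sT_R^p$ for each $s$ and all large $p$, with $c$ independent of $s$ and $p$. The $B_A$ are distinct, so a Vandermonde determinant shows that $a_A=0$ for $A\neq R$. Finally, $\mathcal L^G$ is a free resolution of $\C[\mathfrak X]^G=\mathcal A$ over $\mathcal A$. So $\cK_R^G$ has the character $T_R$ of $(\mathcal A/J_{\fa_R})^{\rm sgn}$. Since $\langle\bH_R\rangle=1$, we get $a_R=T_R$.

\emph{Step 4: positivity.} If $\dim\cZ_R\leq r^2-r$, then $\cZ_R$ has codimension at least $r^2+r$ in $\g^2$. By (A), $\cK_R$ is a resolution. Hence $T_RK_{\nu,R}$ is the bigraded multiplicity of $\chi_\nu$ in $H_0(\cK_R)$. \hfill$\square$

\medskip
A diagram that does not contain $[3,2,1]$ is a hook, or has at most two rows, or has at most two columns. So the following theorem completes the proof of Theorem 4.1.

\paragraph{Theorem A.2.} For these diagrams, $\dim\cZ_R\leq r^2-r$.

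\paragraph{Proof for hooks.} By Lemma A.1, $\xi$ and $\eta$ are nilpotent, $\xi\eta=\eta\xi=0$, and $\rk\xi+\rk\eta\leq r-1$. Fix the orbit of $\xi$, and let $c_i$ be the number of its Jordan blocks of size at least $i$. The orbit has dimension $r^2-\sum c_i^2$.

Now $\eta$ is a singular $c_1\times c_1$ matrix, mapping $\operatorname{coker}\xi$ to $\ker\xi$. Its diagonal block of size $c_1-c_2$, which corresponds to the Jordan blocks of size one, must be nilpotent. The last condition defines an irreducible variety of codimension $c_1-c_2$. If $c_2=1$, this variety contains a cyclic permutation matrix, so singularity lowers the dimension by one more. Put $\epsilon=1$ if $c_2=1$ and $\epsilon=0$ otherwise. The pairs under consideration have dimension at most
\begin{align*}
r^2-c_1-(c_2^2-c_2+\epsilon)-\sum_{i\geq3}c_i^2\ \leq\ r^2-\sum_ic_i=r^2-r .
\end{align*}

\paragraph{Proof for two rows or two columns.} Exchanging $\xi$ and $\eta$ if necessary, assume that $R$ has at most two rows. Then $\eta^2=0$. Fix $\eta$, and put $a=\rk\eta$ and $b=r-2a$. Lemma A.1 gives $R_1\leq a+b$, so $\xi^{a+b}=0$. It suffices to show that this equation has codimension at least $r$ in the centralizer of $\eta$. That centralizer consists of the matrices
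\begin{align*}
\xi=\begin{pmatrix}P&U&E\\0&Q&W\\0&0&P\end{pmatrix},\qquad P\mbox{ of size }a,\quad Q\mbox{ of size }b .
\end{align*}
Fix the nilpotent orbits of $P$ and $Q$, and let $p$ and $s$ be the sizes of their largest Jordan blocks. An orbit of Jordan type $\pi$ has codimension $\sum(2i-1)\pi_i$. So the two orbits have codimensions at least $3a-2p$ and $3b-2s$. Put $e=2p+s-a-b$, and note that $e\leq p$. Since
\begin{align*}
(3a-2p)+(3b-2s)+e=r+b-s\geq r,
\end{align*}
it remains to show that the conditions on $(U,E,W)$ have codimension at least $e$. We may assume that $e>0$.

Put $P$ in Jordan form with its largest block first. The upper right block of $(\zeta-\xi)^{-1}$ is
\begin{align*}
(\zeta-P)^{-1}\big(E+U(\zeta-Q)^{-1}W\big)(\zeta-P)^{-1}.
\end{align*}
Its $(1,p)$ entry is $\zeta^{-2p-s}\big(\zeta^sf+u\,\Theta\,w\big)$, where $\Theta=\zeta^s(\zeta-Q)^{-1}$ is a polynomial matrix. Here $f$ is a polynomial in $\zeta$ of degree at most $2p-2$, and $u$ and $w$ are a row and a column of polynomials of degree less than $p$. The map $(E,U,W)\mapsto(f,u,w)$ is linear and surjective. The resolvent has a pole of order at most $a+b$, so
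\begin{align}
\zeta^sf+u\,\Theta\,w\equiv0\pmod{\zeta^e}.
\label{jets}
\end{align}
If $b=0$, these are $e$ independent linear conditions on $f$.

If $b>0$, then $\Theta(0)=Q^{s-1}$ has a nonzero entry, say in position $(i,j)$. Restrict to the linear subspace on which $f=0$ and all entries of $u,w$ other than $u_i,w_j$ vanish. There (\ref{jets}) reads $u_iw_j\equiv0\pmod{\zeta^e}$, a union of linear subspaces of codimension $e$. The solution set of (\ref{jets}) is invariant under $(f,u,w)\mapsto(c^2f,cu,cw)$, so each of its components contains the origin and meets this subspace. In a smooth variety, codimension cannot increase on restriction to a subvariety. Hence every component has codimension at least $e$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AS} M.Aganagic and S.Shakirov, \emph{Knot Homology from Refined Chern-Simons Theory}, arXiv:1105.5117

\bibitem{MMSS} A.Mironov, A.Morozov, Sh.Shakirov and A.Sleptsov, \emph{Interplay between MacDonald and Hall-Littlewood expansions of extended torus superpolynomials}, arXiv:1201.3339

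\bibitem{Sh} Sh.Shakirov, \emph{Colored knot amplitudes and Hall-Littlewood polynomials}, arXiv:1308.3838

\bibitem{Ha} M.Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001), arXiv:math/0010246

\bibitem{GN} E.Gorsky and A.Negu\c t, \emph{Refined knot invariants and Hilbert schemes}, J. Math. Pures Appl. 104 (2015), arXiv:1304.3328

\bibitem{BHMPS} J.Blasiak, M.Haiman, J.Morse, A.Pun and G.H.Seelinger, \emph{A raising operator formula for Macdonald polynomials}, Forum Math. Sigma 13 (2025) e47, arXiv:2307.06517; for conventions see also \emph{LLT polynomials in the Schiffmann algebra}, arXiv:2112.07063

\bibitem{Mac} I.G.Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press (1995)

\bibitem{GHT} A.Garsia, M.Haiman and G.Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. 42 (1999)

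\bibitem{FHHSY} B.Feigin, K.Hashizume, A.Hoshino, J.Shiraishi and S.Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. 50 (2009)

\bibitem{SV} O.Schiffmann and E.Vasserot, \emph{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb A^2$}, Duke Math. J. 162 (2013)

\bibitem{Ne} A.Negu\c t, \emph{The shuffle algebra revisited}, Int. Math. Res. Not. (2014), arXiv:1209.3349

\bibitem{Ko} K.Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989)

\bibitem{Ch} I.Cherednik, \emph{Jones polynomials of torus knots via DAHA}, arXiv:1111.6195

\bibitem{Go} I.Gordon, \emph{Macdonald positivity via the Harish-Chandra $D$-module}, Invent. Math. 187 (2012)

\bibitem{BKR} T.Bridgeland, A.King and M.Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001)

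\bibitem{Gi} V.Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. 161 (2012), arXiv:1108.5367

\bibitem{Ba} V.Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups 6 (2001)

\bibitem{Br} J.Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\C\{x,y\}$}, Invent. Math. 41 (1977)

\bibitem{PS} C.Peskine and L.Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973)

\end{thebibliography}
\end{document}
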